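# Orthogonality Catastrophe and Algebraic Order in a Disordered Quantum Hall System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the correlator of Read's boson operator, in the form due to Rezayi and Haldane, for noninteracting electrons in the lowest Landau level with random point scatterers. Numerical work by Sondhi and Gelfand indicated long range order throughout the $\sigma_{xy}=e^2/h$ phase. We prove that there is none. On a sphere with $M$ orbitals and at least one scatterer per flux quantum, the averaged antipodal correlator is at most $M^{-\gamma/4+o(1)}$ at every filling $0<\nu<1$, where $\gamma\ge\min(\nu,1-\nu)$ is the guiding-center quantum metric. No localization hypothesis is used. At the particle-hole symmetric point the decay is faster than any power. The exponent $\gamma/4$ is exact for pinned quasiholes, where it equals $(1-\nu)/4$, and for general localized states under stated conditions.

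---

An ideal quantum Hall state can be described as a condensate of composite bosons [1–3]. The correlations of these bosons are algebraic in the construction of Girvin and MacDonald [1], while in that of Read [3] they show true off-diagonal long range order (ODLRO). Rezayi and Haldane [4] gave a norm-preserving form of Read's operator, and Sondhi and Gelfand (SG) [5] evaluated it numerically for a disordered lowest Landau level. SG concluded that the ODLRO persists for all $\nu>1/2$, and that at $\nu=1/2$ the correlator falls as a power of distance with exponent $\eta\simeq1.6$. Later work has extended Read's order to paired trial states [6] and to clean lattice models [7], with its robustness to disorder listed as an open problem in Ref. [7]. We know of no analytic treatment of the SG correlator.

Here we ask whether that correlator really has a nonzero limit on the plateau and, if not, what law replaces it. There is a simple reason for doubt. Flux insertion moves every orbital outward by one step. A hole in a coherent state centered on orbital $m$ then has overlap about $1-1/(8m)$ with its former self. The product over a finite density of holes vanishes as a power of the system size, which is an orthogonality catastrophe [8].

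We will turn this observation into a theorem. Several ingredients have precedents. Overlaps under slow twists are known to measure the quantum metric [9], and the metric is bounded below by the Chern number [10]. Bellissard, van Elst and Schulz-Baldes showed that it must diverge where the Hall conductance changes [11]. We prove the versions that we need, and we control fluctuations well enough to bound the disorder average without assuming localization.

On the sphere [12] the lowest Landau level has spin $S$ and $M=2S+1$ orbitals $e_m$, $0\le m\le M-1$, with $L_z=m-S$. Write $L_+=Ts$, where $Te_m=e_{m+1}$, $Te_{M-1}=0$, and $s$ is diagonal with $s_m=\sqrt{(m+1)(M-1-m)}$. Area is measured in flux quanta, so the normalized coherent states obey $\int dx\,|x\rangle\langle x|=1$. The Hamiltonian is
$$H=\sum_j v_j|x_j\rangle\langle x_j| .$$
The $x_j$ are Poisson points of density $\rho$, and the $v_j$ are independent and identically distributed, with $0<|v_j|\le1$.

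Let $P$ project on the lowest $N$ levels, with $N/M\to\nu$ and any tie broken uniformly at random, and let $Q=1-P$. An overline denotes the disorder average, and ${\rm tr}=M^{-1}{\rm Tr}$. The Hilbert-Schmidt norm is $\|\cdot\|$, the operator norm is $\|\cdot\|_\infty$, and $\|X\|_4^4={\rm Tr}(X^\dagger X)^2$.

The operator $\phi_R^\dagger$ at either pole appends a filled orbital at that end of the list. The two resulting Slater determinants have as their hole spaces the range of $Q$ and its shift by one step. The SG correlator is therefore $G_R=\overline G$, where
$$G=|\langle\phi_R(0)\phi_R^\dagger(\pi)\rangle|=|\det QTQ|=\det(1-K)^{1/2}\le e^{-{\rm Tr}K/2}. \tag{1}$$
Here $K=Q-QT^\dagger QTQ$ and the determinants are taken on the range of $Q$. Since $T^\dagger T$ and $TT^\dagger$ each omit one orbital,
$$2\,{\rm Tr}K-2\le\|[T,Q]\|^2\le2\,{\rm Tr}K. \tag{2}$$

To define the exponent, let $\Delta A=\sum_a[L_a,[L_a,A]]$ and $\mathcal D(A)={\rm Tr}A^\dagger\Delta A=\sum_a\|[L_a,A]\|^2$. Let $A^{(L)}$ be the spin-$L$ part of $A$, on which $\Delta=L(L+1)$. Let $\omega_M$ be the measure with weight $\overline{\|Q^{(L)}\|^2}/M$ at $u_L=L(L+1)/M$, and let $\omega$ be its weak limit. We set
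$$\gamma=\int u\,d\omega(u)\in[0,\infty].$$
The $L_a/\sqrt S$ are guiding-center coordinates, so $\gamma$ is the guiding-center quantum metric of the infinite system. Limits are taken along any sequence of $M$ on which $\omega_M$ and the density of states converge. Every sequence has such a subsequence, so conclusions that do not mention $\gamma$ need no such proviso. Our findings are as follows.

(1) For $\rho\ge1$ and every $0<\nu<1$,
$$G_R\le M^{-\gamma/4+o(1)},\qquad \gamma\ge\min(\nu,1-\nu). \tag{3}$$
If $\gamma=\infty$, this means decay faster than any power. Thus there is no ODLRO at any of the densities $\rho=2,4,8,16$ studied by SG. The decay is easy to miss numerically. At $\nu=0.9$ the smallest allowed exponent is $0.025$, which gives a drop of 7% between $2S=20$ and $2S=320$.

(2) If in addition the law of $v$ is symmetric and $N=M/2$, then $\gamma=\infty$. Hence $G_R$ decays faster than any power, and no finite exponent $\eta$ exists. This is consistent with the deviations from scaling that SG noticed at the band center. The bounds on $G_R$ in findings (1) and (2) also hold for a fixed number of scatterers and, for symmetric disorder, for exactly equal numbers of each sign.

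(3) In the setting of finding (1), suppose that the state is localized in the sense that $\kappa=\limsup\int u^2d\omega_M<\infty$. Let $\varsigma$ be the smallest singular value of $QTQ$ on the range of $Q$. If $\varsigma\ge M^{-o(1)}$ with probability bounded away from zero, then
$$G_R=M^{-\gamma/4+o(1)}.$$
The condition on $\varsigma$ holds automatically when $\kappa^{3/4}+1-\nu$ is below an absolute constant, that is, for dilute localized holes.

(4) In one model the exponent can be found with no hypothesis. Take $v_j=1$ and $0<\rho<1/2$, and let the electrons fill the zero-energy level. Then $\nu=1-\rho$, one quasihole is pinned at each scatterer, and the Chern number is one [13]. In this model $\gamma=1-\nu$ and, in probability,
$$G=\sqrt{n_0n_\pi}\;M^{-(1-\nu)/4+o(1)}, \tag{4}$$
where $n_0=P_{00}$ and $n_\pi=P_{M-1,M-1}$ are the occupations of the two polar orbitals. Each has limiting mean $\nu>1/2$, so the prefactor is of order one on a finite fraction of samples. The minimal exponent of Eq. (3) is therefore realized at every $1/2<\nu<1$.

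The proofs rest on four preliminary steps, (a)–(d). They involve small parameters $\tau,\epsilon$ and a large length $\ell$, all held fixed as $M\to\infty$. Constants $C$ are independent of these and of $M$. Constants $C'$ may depend on $\tau$, $\epsilon$ and the auxiliary functions $f,h$, but not on $\ell$ or $M$. An event is *overwhelming* if its failure probability decays faster than any power of $M$.

(a) We first average over rotations. For a fixed operator $B$ and a random operator $A$ with rotation-invariant law, Schur's lemma gives
$$\overline{\|[B,A]\|^2}=\frac2M\sum_{L,J}\overline{\|A^{(L)}\|^2}\,\|B^{(J)}\|^2\,(1-R_{LJ}). \tag{5}$$
Here $R_{LJ}$ is the eigenvalue, on spin-$J$ operators, of the map $X\mapsto\frac M{2L+1}\sum_\mu U_{L\mu}^\dagger XU_{L\mu}$, where the $U_{L\mu}$ are orthonormal tensor operators. This map is positive and unital, so $|R_{LJ}|\le1$. The eigenvalue is a $6j$ symbol, with the standard hypergeometric form [14]
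$$R_{LJ}={}_4F_3(-L,L+1,-J,J+1;\,1,-2S,2S+2;\,1).$$

The series alternates and begins $1-y$, where $y=L(L+1)J(J+1)/(M^2-1)$. The ratio of the moduli of terms $k+1$ and $k$ is
$$\frac{(L-k)(L+k+1)(J-k)(J+k+1)}{(k+1)^2(2S-k)(2S+k+2)}\le\frac{2y}{(k+1)^2}.$$
Using this for $y\le2$, and $|R_{LJ}|\le1$ otherwise, we get
$$y-y^2/2\le1-R_{LJ}\le\min(y,2). \tag{6}$$

The only nonzero matrix elements of $\Delta T$ are, with $s_{-1}=0$ and $m_*=\min(m+1,M-1-m)$,
$$(\Delta T)_{m+1,m}=s_m(2s_m-s_{m-1}-s_{m+1})=\frac M4\Big(\frac1{m+1}+\frac1{M-1-m}\Big)+O(M/m_*^2).$$
Thus $\mathcal D(T)=\frac12M\ln M+O(M)$ and $\|\Delta T\|^2=O(M^2)$, and Eqs. (5) and (6) give
$$\overline{\|[T,A]\|^2}=\frac{\overline{\mathcal D(A)}}{M^2}\,[\ln M+O(1)]+O\big(\overline{\|\Delta A\|^2}/M^3\big). \tag{7}$$

(b) Next we need estimates valid in each sample. Define $\partial A=A-T^\dagger AT$. It satisfies $\big|\,\|\partial A\|-\|[T,A]\|\,\big|\le2\|A\|_\infty$. Substituting $L_+=Ts$ verifies the identity
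$$s\,\partial A+(\partial A)s=T^\dagger[L_+,A]-[L_-,A]T .$$
Let $\chi$ project on any set of orbitals with $s_m\ge s_*>0$. Then
$$\|(\partial A)e_m\|\le\frac{\|[L_+,A]e_m\|+\|[L_-,A]e_{m+1}\|}{s_m},\qquad \|(\partial A)\chi\|_\infty\le\frac{\sum_\pm\|[L_\pm,A]\|_\infty}{s_*}. \tag{8}$$
The first bound follows by applying the identity to $e_m$, $m\le M-2$. The second follows from $(\partial A)\chi=\int_0^\infty e^{-ts}Be^{-ts}\chi\,dt$, where $B$ is the right side of the identity.

We smooth operators by $A_\tau=e^{-\tau\Delta/M}A$, which is the average of $gAg^{-1}$ over rotations $g$ weighted by the heat kernel of SU(2). On a manifold of nonnegative Ricci curvature the heat semigroup obeys $|\nabla e^{t\nabla^2}\Phi|^2\le(2t)^{-1}e^{t\nabla^2}|\Phi|^2$ [15]. Applied to the components of $gAg^{-1}\psi$, this gives
$$\sum_a\|[L_a,A_\tau]\psi\|^2\le\frac M{2\tau}\langle\psi|(A^\dagger A)_\tau|\psi\rangle . \tag{9}$$

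We will also use the fact that, for $X=X_1+X_2$ with $\|X\|_\infty\le1$,
$$\|X\|_4^4\le2\|X_1\|_\infty^2\|X\|^2+2\|X_2\|^2. \tag{10}$$
This holds because the $i$th singular value of $X$ exceeds that of $X_2$ by at most $\|X_1\|_\infty$.

(c) The third step controls fluctuations. Let $D\Phi$ be the change in a real functional $\Phi$ of the disorder when a scatterer $(x,v)$ is added. Suppose that $|D\Phi|\le\beta$ and $\rho\int dx\,\sup_v|D\Phi|^2\le\beta^2$ in every configuration. Wu's inequality [16] then states that
$${\rm Prob}(|\Phi-\overline\Phi|>r)\le2\exp\Big[-\frac r{2\beta}\ln\Big(1+\frac r\beta\Big)\Big]. \tag{11}$$

Let $\mathcal R$ be the real functions of $E$ that are finite linear combinations of $1$ and $(E-z)^{-1}$, with $z$ nonreal. They are uniformly dense among continuous functions on $\mathbb R\cup\{\infty\}$. For $f\in\mathcal R$ the rank-one resolvent formula gives
$$Df(H)=\sum_zc_z\,(H-z)^{-1}|x\rangle\langle x|(H-z)^{-1},\qquad|c_z|\le C'. \tag{12}$$
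Since $\int dx\,|\langle x|B|x\rangle|^2\le\|B\|^2$, it follows that
$$|{\rm Tr}B\,Df(H)|^2\le C'\|B\|^2,\qquad\int dx\,\sup_v|{\rm Tr}B\,Df(H)|^2\le C'\|B\|^2. \tag{13}$$
Here $B$ may depend on the existing scatterers. For fixed $B$, the fluctuations of ${\rm Tr}Bf(H)$ are thus at most of order $C'\|B\|$.

(d) The last step approximates $Q$ by a smooth function of $H$. The averaged densities of states are tight, since $\overline{{\rm tr}H^2}\le\rho+\rho^2$. Their distribution functions are Lipschitz in $\rho$, since each scatterer has rank one. Along a subsequence they therefore converge for all $\rho$. We claim that the limit has no atom except at $E=0$, where the weight is $\max(1-\rho,0)$. This agrees with the supersymmetric calculation of Ref. [17], but we give an independent proof.

Fix $E$ and let $a(\rho)$ be the weight there. Put $z=E+i\delta$ and $\Gamma(x)=\langle x|(H-z)^{-1}|x\rangle$. Adding a scatterer multiplies $\det(H-z)$ by $1+v\Gamma$, so
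$$\frac d{d\rho}\overline{{\rm tr}\ln|H-z|}=\overline{\ln|1+v\Gamma|},\qquad|1+v\Gamma|^{\pm1}\le1+1/\delta. \tag{14}$$
As $M\to\infty$ and then $\delta\to0$, the ratio $\overline{{\rm tr}\ln|H-z|}/\ln(1/\delta)$ tends to $-a(\rho)$. In particular $a$ is continuous.

Suppose $a>0$. Let $B_\delta=\delta^2/[(H-E)^2+\delta^2]$ and $b_\delta(x)=\langle x|B_\delta|x\rangle=\delta\,{\rm Im}\,\Gamma$. Choose $\delta_0$ so that $\lim_M\overline{b_{\delta_0}}<(1+\epsilon)a$. By (c), the mean of $b_{\delta_0}$ over a cap of large fixed area exceeds $3a/4$ with probability at least $1-\epsilon$. For $\delta<\delta_0$, the difference $b_{\delta_0}-b_\delta$ is nonnegative and has limiting average below $\epsilon a$. By Markov's inequality, with probability at least $1-5\epsilon$ the cap contains a point $x'$ with $b_\delta(x')\ge a/2$.

Now $1\ge b_\delta(x)\ge|\langle x|B_\delta|x'\rangle|^2$. In a stereographic coordinate $w$ centered at $x'$, the last expression is $(1+|w|^2)^{-2S}$ times the squared modulus of a polynomial. Apply Jensen's formula on the cap of twice the radius about $x'$. It bounds the mean of $|\ln b_\delta|$ over the original cap, independently of $\delta$ and $M$.

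By rotation invariance, $\ln b_\delta(x)$ is then bounded in probability. Hence $\ln|1+v\Gamma|/\ln(1/\delta)\to1$ in probability, and Eq. (14) shows that $a$ has slope $-1$ wherever it is positive. Since $a(0)=1$ for $E=0$ and $a(0)=0$ otherwise, the claim follows.

For $\rho\ge1$ there are thus energies $E_1<E_2$ at which the limiting integrated density of states equals $\nu\mp\epsilon/8$. Apply Eq. (11) to the level counts, with $\beta=\sqrt{\rho M}$. It places the Fermi level in $[E_1,E_2]$ with overwhelming probability. Choose $f\in\mathcal R$, with $|f|\le2$, close to the step function except on this interval and on tails of small weight. Choose $h\in\mathcal R$ to majorize the squared error. Writing $f,h$ for $f(H),h(H)$, we have for large $M$
$$(Q-f)^2\le h\ \text{ overwhelmingly},\qquad\overline{{\rm tr}\,h}\le\epsilon,\qquad\overline{{\rm tr}(Q-f)^2}\le\epsilon. \tag{15}$$

Since $f$ is Lipschitz, $\overline{\mathcal D(f)}\le C'\,\overline{\mathcal D(H)}\le C'M^2$. Therefore $\omega_M(u>u_0)\le2\epsilon+C'/u_0$. The $\omega_M$ are thus tight, and the subsequences mentioned above exist.

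We can now prove the first inequality in Eq. (3). Let $\chi$ project on the orbitals with $m_*\ge\ln^4M$, and define the linear map $\mathcal MA=(\partial A_\tau)\chi$. Equations (8) and (9) give
$$\|\mathcal MA\|^2\le{\rm Tr}\,WA^\dagger A,\qquad W=\frac{2M}\tau\Big[\sum_{m\in\chi}s_m^{-2}\big(e_me_m^\dagger+e_{m+1}e_{m+1}^\dagger\big)\Big]_\tau . \tag{16}$$
The weight $W\ge0$ is not random, and it obeys ${\rm Tr}W\le C\tau^{-1}\ln M$ and $\|W\|_\infty\le C\tau^{-1}\ln^{-4}M$. By the same two equations, the omitted orbitals contribute at most $C'\ln\ln M$ to $\|\partial Q_\tau\|^2$. Equation (7) then gives
$$\overline{\|\mathcal MQ\|^2}=[\gamma_\tau+o(1)]\ln M,\qquad\gamma_\tau=\int ue^{-2\tau u}d\omega. \tag{17}$$

Consider $\Phi=\|\mathcal Mf\|^2$. Its increment is
$$D\Phi=2\,{\rm Re\,Tr}\,B^\dagger Df+\|\mathcal M\,Df\|^2,\qquad B=\mathcal M^\dagger\mathcal Mf.$$
By Eq. (16), $\|B\|^2\le4\|W\|_\infty{\rm Tr}W$, so Eq. (13) controls the first term. By Eqs. (12) and (16), the second term is at most $C'\sum_z\langle x|(H-z)^{-1}W(H-\bar z)^{-1}|x\rangle$. Its square and the integral of its square are thus at most $C'\|W\|^2\le C'\|W\|_\infty{\rm Tr}W$.

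Equation (11) therefore applies with $\beta^2=C'\ln^{-3}M$, and $|\Phi-\overline\Phi|\le1$ overwhelmingly. The same holds for ${\rm Tr}\,Wh$.

By Eqs. (15) and (16) and rotation invariance, $\|\mathcal M(Q-f)\|^2\le C(\epsilon/\tau)\ln M$ both on average and overwhelmingly. We use the average bound to pass from Eq. (17) to $\overline\Phi$, and the overwhelming bound to pass from $\Phi$ back to $Q$. This gives, overwhelmingly,
$$\|[T,Q_\tau]\|\ge\|\mathcal MQ\|-2\ge\big[\sqrt{\gamma_\tau}-C\sqrt{\epsilon/\tau}-o(1)\big]\sqrt{\ln M}.$$

The smoothing can be removed in every sample. We have $\|[T,gQg^{-1}]\|\le\|[T,Q]\|+2\|T-g^{-1}Tg\|$. The heat-kernel average of $\|T-g^{-1}Tg\|^2$ is $2{\rm Tr}\,T^\dagger(T-T_\tau)\le2\tau\mathcal D(T)/M$. Hence, overwhelmingly,
$$\|[T,Q]\|\ge\big[\sqrt{\gamma_\tau}-C\sqrt{\epsilon/\tau}-2\sqrt\tau-o(1)\big]\sqrt{\ln M}. \tag{18}$$
Let $\epsilon\to0$ and then $\tau\to0$, so that $\gamma_\tau\uparrow\gamma$. Equations (1) and (2), with $G\le1$ on the exceptional event, give $G_R\le M^{-\gamma/4+o(1)}$. Fixing the numbers of scatterers at their rounded means conditions on an event of probability at least of order $1/M$, so Eq. (18) remains overwhelming in those ensembles.

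We next bound $\gamma$ from below, and may assume it is finite. The argument uses a local version of the signature invariant of Hastings and Loring [18]. Let $\vartheta(r)$ be smooth and odd, with $\vartheta=\pi$ for $r\ge1$. Set $\theta_m=\vartheta(s_m/\ell\sqrt M)$ for $m<M/2$, and $\theta_m=\pi$ otherwise. Attach an auxiliary spin, and let $F$ act on each pair $(e_m\!\uparrow,\,e_{m+1}\!\downarrow)$ as
$$\begin{pmatrix}\cos\theta_m&\sin\theta_m\\ \sin\theta_m&-\cos\theta_m\end{pmatrix},$$
with $F=-1$ on the two unpaired states. Then $F^2=1$, and $F'=F+\sigma_z$ is supported on $O(\ell^2)$ orbitals. Limits now mean $M\to\infty$ followed by $\ell\to\infty$.

We need two properties of $F$. First, the sums of squared matrix elements of $[L_\pm,F]$ are Riemann sums in $r=\sqrt m/\ell$, while $\|[L_z,F]\|^2=O(\ell^2)$. They give
$$\frac{\mathcal D(F)}M\to\mathcal E=\int_0^\infty\Big(\vartheta'^2+\frac{\sin^2\vartheta}{r^2}\Big)r\,dr .$$
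Cutting off the profile $2\arctan(r/r_0)$ with $r_0$ small makes $\mathcal E$ arbitrarily close to $4$.

Second, in both the operator and the Hilbert-Schmidt norm,
$$\|[F,A_\tau]\|\le\frac C{\ell\sqrt\tau}\|A\|. \tag{19}$$
To see this, write $F'=\{\sin\vartheta(Y)+\sigma_z[1+\cos\vartheta(Y)]\}\varphi(L_z/M)$. Here $Y=(\sigma_xL_x+\sigma_yL_y)/\ell\sqrt M$, and $\varphi$ is a smooth cutoff selecting one pole. Every smooth compactly supported function $\zeta$ obeys $\|[\zeta(Y),A]\|\le C\|[Y,A]\|$ by Fourier transformation, and likewise for $L_z/M$. Equation (9) then gives Eq. (19).

Let $\lambda_i\in[-1,1]$ be the eigenvalues of $QFQ$ on the range of $Q\otimes1$, and define
$$c=\sum_i\lambda_i(1-\lambda_i^2)=-{\rm Tr}\,FQ[F,Q]^2,\qquad q=\sum_i(1-\lambda_i^2)^2=\|PFQ\|_4^4 .$$
The number of eigenvalues is even, so $\sum_i{\rm sgn}\lambda_i$ is even, with ${\rm sgn}\,0=1$. Also $|{\rm sgn}\lambda-\lambda-\frac12\lambda(1-\lambda^2)|\le(1-\lambda^2)^2$. Therefore
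$${\rm dist}\big({\rm Tr}\,QF+c/2,\;2\mathbb Z\big)\le q. \tag{20}$$

We estimate the three quantities in turn. First, $|c|\le\frac12\|[F,Q]\|^2$. Apply Eqs. (5) and (6) to the entries of $F'$. At fixed $\ell$ the norm $\|F'\|$ stays bounded, so $\omega_M$ is integrated against a bounded function and we may pass to the weak limit. This gives $\limsup\overline{|c|}\le\mathcal E\gamma$, and likewise
$$\limsup\overline{\|[F,Q-Q_\tau]\|^2}\le2\mathcal E\int u(1-e^{-\tau u})^2d\omega. \tag{21}$$
The right side vanishes as $\tau\to0$, since $\gamma<\infty$.

Second, Eq. (10) with $X=PFQ$ and $X_1=P[F,Q_\tau]Q$, combined with Eqs. (19) and (21), gives $\overline q\to0$.

Third, ${\rm Tr}\,QF=\sum_mQ_{mm}(\cos\theta_m-\cos\theta_{m-1})$. There are $O(\ell^2)$ nonzero weights, each is $O(\ell^{-2})$, and they sum to $-2$. Replacing $Q$ by $f$ costs at most $C\sqrt\epsilon$ on average, after which the fluctuations are of order $C'/\ell$ by (c). Thus ${\rm Tr}\,QF\to-2(1-\nu)$ in probability.

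Equation (20) now yields $2\min(\nu,1-\nu)\le\mathcal E\gamma/2$. Letting $\mathcal E\to4$ completes the proof of finding (1).

For finding (2), suppose that $\gamma<\infty$ at the symmetric point. Exchanging $P$ and $Q$ reverses the sign of $c={\rm Tr}\,QFQFPF$, because the two values sum to ${\rm Tr}\,QF^2PF=0$. The two projectors have the same law, so $\overline c=0$. We will show that $c$ concentrates at its mean. Then ${\rm Tr}\,QF+c/2\to-1$ in probability, contradicting Eq. (20).

Define $\mathcal M_FA=[F,A_\tau]$, $X=\mathcal M_Ff$ and $\tilde c=-{\rm Re\,Tr}\,FfX^2$. The operator $X$ has rank $O(\ell^2)$ and $\|X\|_\infty\le C/\ell\sqrt\tau$, so $\|X\|\le C/\sqrt\tau$. By Eqs. (5), (6) and (9), $\overline{\|\mathcal M_F(Q-f)\|^2}\le C\epsilon/\tau$. Together with Eq. (21), this shows that replacing both commutators in $c$ by $X$ costs arbitrarily little on average, if $\tau$ and then $\epsilon$ are chosen small.

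To replace the remaining $Q$ by $f$, let $p$ project on the orbitals $m\le5b^2\ell^2$, with $b\ge1$. Let $\hat\zeta=\zeta(Y/b)\varphi(L_z/M)$, where $\zeta=1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Then $(1-p)X=-(1-p)[f_\tau,\hat\zeta]F'$, which has Hilbert-Schmidt norm at most $C/b\sqrt\tau$. Also $\overline{\|(Q-f)p\|^2}\le Cb^2\ell^2\epsilon$. Hence
$$\overline{|{\rm Tr}\,F(Q-f)X^2|}\le\frac C\tau\Big(b\sqrt\epsilon+\frac1b\Big),$$
which is small for $b=\epsilon^{-1/4}$. So $\overline{|c-\tilde c|}$ can be made arbitrarily small.

It remains to estimate $D\tilde c$. Its terms linear in $Df$ have the form of Eq. (13) with $\|B\|\le C'/\ell$, by Eq. (19). The other terms are at most $(C'/\ell)\|\mathcal M_FDf\|$. Summing Eq. (13) over the components of $\mathcal M_F$, and then using Eqs. (5) and (6), we get
$$\int dx\,\sup_v\|\mathcal M_FDf\|^2\le C'\sum_{L\mu}\|\mathcal M_FU_{L\mu}\|^2\le\frac{C'}M\sum_L(2L+1)u_Le^{-2\tau u_L}\le C'.$$
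Equation (11) thus applies to $\tilde c$ with $\beta=C'/\ell\to0$. This proves finding (2).

For finding (3), the hypothesis $\kappa<\infty$ implies $\int u\,d\omega_M\to\gamma$. Equations (2) and (7) then give $\overline{{\rm Tr}K}=[\gamma/2+o(1)]\ln M$. Since Eq. (18) is a matching lower bound, ${\rm Tr}K/\ln M\to\gamma/2$ in probability. Expanding the logarithm in Eq. (1),
$$0\le-\ln G-\tfrac12{\rm Tr}K\le\big[\tfrac14+\ln(1/\varsigma)\big]\,{\rm Tr}K^2. \tag{22}$$

To bound ${\rm Tr}K^2$, let $\chi_j$ project on the shell $2^j\le m_*<2^{j+1}$. For rotation-invariant $A$, Eq. (8) and Schur's lemma give $\overline{\|(\partial A)\chi_j\|^2}\le C\,\overline{\mathcal D(A)}/M^2$. This is at most $C\sqrt\kappa$ for $A=Q$, and at most $C\tau\kappa$ for $A=Q-Q_\tau$. Also $\|(\partial Q_\tau)\chi_j\|_\infty^2\le C/(2^j\tau)$ by Eqs. (8) and (9). These bounds hold for every $\tau$, so Eq. (10) with $\tau=\kappa^{-1/4}2^{-j/2}$ gives
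$$\overline{\|(\partial Q)\chi_j\|_4^4}\le C\kappa^{3/4}2^{-j/2}.$$

We sum the shells, and the last column $(\partial Q)e_{M-1}=Qe_{M-1}$, by Minkowski's inequality. Since $K=Q(\partial Q)^2Q+QT^\dagger Qe_0e_0^\dagger QTQ$, we obtain
$$\overline{{\rm Tr}K^2}\le C(\kappa^{3/4}+1-\nu)$$
with an absolute constant. By Eq. (22), $G\ge M^{-\gamma/4-o(1)}$ with probability bounded away from zero, which matches Eq. (3). If $\overline{{\rm Tr}K^2}\le1/8$, then $\varsigma^2=1-\|K\|_\infty\ge1/2$ with probability at least $1/2$. This proves finding (3).

In the model of finding (4), $Q$ projects on the span of the $|x_j\rangle$. By (d), the atom at zero energy has weight exactly $1-\rho$. Thus $f=H^2/(H^2+\delta^2)$ satisfies the last inequality of Eq. (15) for small $\delta$. That inequality suffices for the bound $\gamma\ge\rho$. With Markov's inequality in place of the estimate on ${\rm Tr}\,Wh$, it also gives
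$${\rm Tr}K\ge(\gamma'/2)\ln M\quad\text{with probability tending to one, for every }\gamma'<\gamma. \tag{23}$$

Now work in the $M+1$ orbitals $e_0,\dots,e_M$. The two hole spaces are spanned by vectors with components $\binom{M-1}m^{1/2}w_j^m$ and $\binom{M-1}{m-1}^{1/2}w_j^m$, where the $w_j$ are stereographic coordinates of the scatterers. Only configurations with no hole in $e_0$ or $e_M$ contribute to the overlap. Deleting those two components gives spaces $V_0,V_1$ and
$$G=\sqrt{n_0n_\pi}\,G',$$
where $G'$ is the overlap of their normalized Slater determinants. The ratio of the binomial coefficients shows that $V_1=e^{Z/2}V_0$, where $Z$ is diagonal with $Z_m=\ln[m/(M-m)]$.

Let $\Pi_t$ project on $e^{tZ/2}V_0$, and let $\Lambda(t)=\ln\det_{V_0}(\Pi_0e^{tZ}\Pi_0)$. Differentiation gives
$$\Lambda'={\rm Tr}\,\Pi_tZ,\qquad\Lambda''=\|(1-\Pi_t)Z\Pi_t\|^2=2\|\dot\Pi_t\|^2\equiv\alpha(t)^2,$$
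and so
$$-\ln G'=\tfrac12\Lambda(0)+\tfrac12\Lambda(1)-\Lambda(\tfrac12)=\tfrac12\int_0^1\min(t,1-t)\,\alpha^2\,dt. \tag{24}$$
We compare the length $d=\int_0^1\alpha\,dt$ of this path with its action $I=\int_0^1\alpha^2dt\ge d^2$.

One has $\Pi_0=Q+\psi\psi^\dagger-e_0e_0^\dagger$ with $\psi=Pe_0/\sqrt{n_0}$, and $\Pi_1$ differs from the shifted $Q$ in the same way at $e_M$. The squared distance between $Q$ and its shift is $2\,{\rm Tr}K$. Hence
$$d\ge\sqrt2\,\|\Pi_1-\Pi_0\|\ge2\sqrt{{\rm Tr}K}-4 .$$
Extend $Z$ by $Z_0=Z_1$ and $Z_M=Z_{M-1}$. Because $Z$ is monotone, the two replacements raise ${\rm Tr}\,\Pi_0Z$ and lower ${\rm Tr}\,\Pi_1Z$. Therefore
$$I=\Lambda'(1)-\Lambda'(0)\le\sum_mQ_{mm}(Z_{m+1}-Z_m).$$
The average of the right side is at most $2\rho\ln M$. Together with Eq. (23), these bounds force $\gamma=\rho$, and they force both $d^2$ and $I$ to equal $[2\rho+o(1)]\ln M$ in probability.

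It follows that $\int_0^1(\alpha-d)^2dt=I-d^2=o(\ln M)$, so the path has asymptotically constant speed. Equation (24) then gives $-\ln G'=d^2/8+o(\ln M)$, which is Eq. (4).

In summary, the order parameter studied by SG vanishes in the thermodynamic limit at every partial filling of the disordered level. Its correlator decays at least algebraically, at a rate set by the quantum metric, and faster than any power at the symmetric point. The exponent is exact for pinned quasiholes. For a general plateau state we have shown this only under the conditions of finding (3), which we have not derived from the microscopic model.

We close with two related questions. First, our proofs concern the norm-preserving operator of Refs. [4,5]. Read's original operator multiplies the wavefunction by $\prod_i(z_i-z)$, which leaves pinned zeros in place, so there is no conflict with Refs. [3,7]. Its behavior in a generic random potential is not settled here. Second, the norm-preserving operator also displaces localized quasiparticles on fractional plateaux. We expect the same catastrophe there, but our proofs use Slater determinants and do not cover that case.
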